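\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\qed}{\hfill{Q.E.D.}\par\medskip}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Cin}{\mathcal C_<}

\begin{document}

\title{\bf Quantized Affine Algebras and\\ Unitary Representations with Head}
\author{Claude}
\date{Autonomous unpublished manuscript}
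\maketitle

\begin{abstract}
Let $0<q<1$. We classify the irreducible unitary integrable representations
of positive level of an untwisted quantized affine algebra that contain a
$U^+$-finite vector. They are the completed tensor products $N\ot V(\mu)$ of
a finite-dimensional simple unitary module and a highest weight module, taken
in this order. We then decompose the tensor product $V(\lam)\ot M$, taken in
the opposite order, and determine $N$ explicitly in terms of $M$. This lifts the crystal
isomorphism $B(\lam)\ot B_l\cong B_{l-k}\ot B(\lam')$ of Kang and Kashiwara
to a unitary equivalence of representations.
\end{abstract}

\section{Introduction}

Nakayashiki \cite{N} inserted lines of higher spin into the six-vertex model
and found that the ground state becomes degenerate. He traced this to an
intertwiner of $U_q'(\widehat{\mathfrak{sl}}_2)$-modules
$$V_{s-1}\ot V(\Lam_i)\to V(\Lam_{1-i})\,\widehat\ot\, V_s\qquad(\dim V_s=s+1),$$
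in which the factor $V_{s-1}$ counts the ground states. Kang and Kashiwara
\cite{KK} found the general form of this phenomenon at $q=0$. They introduced
crystals with head, and proved that, in rank greater than two, a regular
crystal with regular head is a union of crystals $D\ot B(\mu)$ with $D$
finite. For coherent families of perfect crystals they deduced
\begin{equation}\label{KKiso}
B(\lam)\ot B_l\cong B_{l-k}\ot B(\lam'),
\end{equation}
where $\lam$ and $\lam'$ have level $k<l$.

Here we prove the corresponding statements for the representations
themselves, for $0<q<1$ and in all untwisted types. They cannot be statements
about algebraic tensor products. Indeed, the $R$-matrix identifies
$V(\lam)\ot M$ with $M'\ot V(\lam)$, where $M'$ is $M$ with a shifted
spectral parameter, so that the finite-dimensional factor does not shrink.
What matters is the invariant inner product, and we work with Hilbert space
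completions, written with a bar.

Say that a unitary integrable representation $H$ of level $k>0$ has a
{\it head} if it is generated by a finite-dimensional subspace stable under
the $e_i$'s. Our main result (Theorem \ref{main}) is that every such
representation has the form
$$H\cong\bigoplus_\mu H_\mu\ot\ol{V(\mu)},$$
where $\mu$ runs over the dominant weights of level $k$ and the $H_\mu$ are
uniquely determined finite-dimensional unitary modules. No regularity
hypothesis and no restriction on the rank are needed. The representations
$N\ot\ol{V(\mu)}$ with $N$ simple are irreducible and pairwise inequivalent.
The module $H_\mu$ is the space of ground states of $H\ot\ol{V(-\mu)}$
(Corollary \ref{ground}).

If $H=\ol{V(\lam)}\ot M$ with $M$ simple and unitary, then each $H_\mu$ is a
multiple of one simple module $M^{[k]}$, given by an explicit rule on
Drinfeld polynomials (Theorem \ref{derivative}). For Kirillov--Reshetikhin
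modules the rule shortens the string of parameters, and perfectness then gives
$$\ol{V(\lam)}\ot W^{(i)}_s\cong W^{(i)}_{s-c_ik}\ot\ol{V(\lam')}
\qquad(s\ge c_ik)$$
(Theorem \ref{KR} and Corollary \ref{perfect}). This lifts (\ref{KKiso}). We
obtain this last formula at every node of every non-exceptional untwisted type,
for all $q$ outside a finite set which depends only on $\Gg,i,k$. The set is
empty in the case $A_n^{(1)}$, $i=1$. All the other results hold for every
$0<q<1$. Twisted types are not treated.

The difficulty is that the head usually lies only in the completion, and has
to be constructed. We first tensor $H$ with $U_q^-$, regarded as a highest
weight module of infinite level. The inner product on a stable subspace
generates a finite-dimensional module $Y$. If $Y$ is not trivial, then
Hermitian symmetry forces an $R$-matrix to have a pole inside the unit disc.
By positivity, the residue defines vectors of the Hilbert space, and these
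span a stable subspace with a smaller $Y$. When the process stops, we return
to level $k$ by means of a rigidity property of unitary modules and the
quantum Casimir operator.

As far as I know, the earlier results on this problem at $q\ne0$ concern
$\widehat{\mathfrak{sl}}_2$ only: Nakayashiki's intertwiner, and its higher level
version studied by Hong, Kang, Miwa and Weston \cite{HKMW}. The use of
$V(\lam)\ot V(-\mu)$ as a space of states comes from \cite{DFJMN}. At $q=1$,
Chari and Pressley \cite{CP} showed that products of highest weight modules
with evaluation modules are irreducible, so the shrinking is a quantum effect.
The notion of head and the form of Theorem \ref{main} are taken from
\cite{KK}. The induction on poles imitates the Fej\'er--Riesz factorization
and the method of leading exponents. The operation $M\mapsto M^{[k]}$
resembles Bernstein's highest shifted derivative for $p$-adic $GL_n$
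\cite{Be}, which also preserves unitarity.

\section{Quantized Affine Algebras}

Let $\Gg$ be an untwisted affine Lie algebra with index set
$I=\{0\}\sqcup I_0$, simple roots $\alpha_i$, simple coroots $h_i$, null root
$\delta$, root lattice $Q$ and classical weight lattice
$P_\cl=\bigoplus_i\Z\Lam_i$. We write $\zeta_i=\lan h_i,\zeta\ran$, and
$\varpi_i$ $(i\in I_0)$ for the level zero fundamental weights. Normalize
$(\alpha_i,\alpha_i)=2d_i$ with $d_i=1$ for the short roots, and let
$(\rho,\alpha_i)=d_i$. Fix $0<q<1$ and set
$$q_i=q^{d_i},\qquad p=q^{(\rho,\delta)},\qquad \kappa=q_0^{\,k},$$
where $k$ is the level under consideration. Thus $q^{(\zeta,\delta)}=\kappa$
if $\zeta$ has level $k$.

Let $U=U_q'(\Gg)$ be the quantized affine algebra over $\C$, with generators
$e_i,f_i,t_i^{\pm1}$, coproduct $\Delta(e_i)=e_i\ot t_i^{-1}+1\ot e_i$,
$\Delta(f_i)=f_i\ot1+t_i\ot f_i$, and antipode $S$, as in \cite{KK}. It is a
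Hopf $*$-algebra with $t_i^*=t_i$ and $f_i^*=a_i:=q_i^{-1}t_ie_i$. We have
\begin{equation}\label{boson}
a_if_j-q^{-(\alpha_i,\alpha_j)}f_ja_i=\delta_{ij}\frac{1-t_i^2}{1-q_i^2},
\qquad\Delta(a_i)=a_i\ot1+t_i\ot a_i .
\end{equation}
Let $U^-$ and $U^+$ be the subalgebras generated by the $f_i$'s and by the
$a_i$'s.

\begin{definition}\rm
Let $k\in\Z\cup\{\infty\}$. A {\it unitary module of level $k$} is a
pre-Hilbert space $V$, orthogonally graded by $P_\cl$, with an action of $U^-$
such that $f_i$ has degree $-\alpha_i$ and has a locally nilpotent adjoint
$a_i$ satisfying the first relation in (\ref{boson}). If $k$ is finite, all
weights have level $k$ and $t_i=q_i^{\zeta_i}$ on $V_\zeta$. If $k=\infty$,
then $t_i=0$.
\end{definition}

For finite $k$ this is an integrable $U$-module with an invariant inner
product. Tensor products are defined when the first factor has finite level.
For each $i$ there is an orthogonal decomposition
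\begin{equation}\label{strings}
V=\bigoplus_{n\ge0}f_i^{\,n}\ker a_i ,
\end{equation}
so the closures of $f_i$ and $a_i$ in $\ol V$ are adjoint to each other. We
call $\ol V$ a {\it representation}. Morphisms are bounded graded operators
commuting with these closures, and subrepresentations are the ranges of
orthogonal projections that are morphisms.

The integrable highest weight module $V(\mu)$, with highest weight vector
$u_\mu$, is unitary. So is $V(\infty):=U^-$, of level $\infty$, on which $f_i$
acts by left multiplication and $u_\infty=1$ has norm one (see \cite{K1,L}).
Indeed the forms are positive for small $q$, and they stay non-degenerate
because the Weyl--Kac formula holds whenever $q$ is not a root of unity. Fix
a homogeneous orthonormal basis $\mathbf B=\bigsqcup_\beta\mathbf B_\beta$ of
$V(\infty)$, where $\mathbf B_\beta$ has weight $-\beta$. Let $r_i$ be the
adjoint of right multiplication by $f_i$. Reversal of words is an isometry of
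$V(\infty)$, and by \cite[3.1.6]{L}
\begin{equation}\label{comm}
e_iy-ye_i=q_i\bigl(t_i^{-1}a_i(y)-r_i(y)t_i\bigr)\qquad(y\in U^-).
\end{equation}
By the reversal of (\ref{strings}), both $r_i$ and right multiplication by
$f_i$ are bounded on $\ker r_i^n$ for each $n$.

\medskip
We now recall what we need about finite-dimensional $U$-modules, all of type
one. Let $M(z)$ be $M$ with $e_0,f_0$ replaced by $ze_0,z^{-1}f_0$. Let
$M^\vee$ be the dual, with $x\xi=\xi\circ S^{-1}(x)$, so that
\begin{equation}\label{adj}
\begin{aligned}
\Hom(M\ot A,B)&=\Hom(A,M^\vee\ot B),\\
\Hom(A\ot M^\vee,B)&=\Hom(A,B\ot M).
\end{aligned}
\end{equation}
Let $M^\dagger$ be the antilinear dual, with $x\xi=\xi\circ x^*$. Let $M[\mu]$
be $M$ as a graded $U^+$-module, with the weights shifted by $\mu\in P_\cl$.

\medskip\noindent{\bf(F1)} Every finite-dimensional simple graded $U^+$-module
has the form $M[\mu]$ \cite{Bo}. A graded $U^+$-submodule of a
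finite-dimensional $U$-module is a $U$-submodule, since the Drinfeld generators
$x_{i,r}^\pm$ with $r>0$ span the same operators as those with $r\in\Z$ (cf.\
\cite[\S3]{HJ}). Hence weight-preserving $U^+$-linear maps between such modules
are $U$-linear.

\medskip
For a finite-dimensional graded $U^+$-module $F$, $v\in F$ and a linear form
$\xi$ on $F$, define the {\it matrix coefficient}
$c(v,\xi)=\sum_{b\in\mathbf B}\xi(b^*v)\,b$, a formal sum. If $\{v_n\}$ and
$\{\xi_n\}$ are dual bases, then
\begin{equation}\label{coef}
a_ic(v,\xi)=c(a_iv,\xi),\qquad
\Delta c(v,\xi)=\sum_nc(v,\xi_n)\,t\ot c(v_n,\xi),
\end{equation}
where $t=t_\beta$ on the terms whose second factor has weight $-\beta$. Let
$W_j(x)$ $(j\in I_0)$ be the fundamental modules. We write
$c_x(w,\xi)\in U^-[[x]]$ for their matrix coefficients.

\medskip\noindent{\bf(F2)} For a finite-dimensional module $Y$, the universal
$R$-matrix $\check R_j(x):W_j(x)\ot Y\to Y\ot W_j(x)$ is given by
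\begin{equation}\label{braid}
(1\ot\xi)\check R_j(x)(w\ot v)=q^{(\wt\xi,\wt v)}c_x(w,\xi)\,v .
\end{equation}
It converges near $x=0$ and continues meromorphically to $\C$ \cite{KS,EM}.
Its partial transpose
$$R_j'(x):Y\ot W_j(x)^\vee\to W_j(x)^\vee\ot Y$$
has the same poles, with the same orders. It is a $U$-linear map, inverse to
the universal $R$-matrix of the pair $(W_j(x)^\vee,Y)$.

\medskip\noindent{\bf(F3)} Let $X_j(x)=c_x(w,\xi)$, where $w$ is the highest
weight vector and $\xi$ its dual coordinate. By the product formula for the
$R$-matrix \cite{Da,FR}, the coefficients of $\log X_j(x)$ are linear
combinations of commuting Drinfeld--Cartan generators. The joint eigenvalues
of the $X_j(x)$ on $Y$ have the form $\prod_{l,z}\vartheta_{jl}(x/z)^{n_{l,z}}$,
where
$$\vartheta_{jl}(x)=\exp\sum_{r\ge1}g_{jl}(q^r)\frac{x^r}r,\qquad
g_{jl}(q)=(q_j^{-1}-q_j)(q_l^{-1}-q_l)(G^{-1})_{jl},$$
and $G=(q^{-(\alpha_j,\alpha_l)}-q^{(\alpha_j,\alpha_l)})_{j,l\in I_0}$. Since
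$g=1+O(q)$, the function $(1-x)^{\delta_{jl}}\vartheta_{jl}(x)$ is holomorphic
and non-zero on the closed unit disc. We record an eigenvalue as the monomial
$\prod[l,z]^{n_{l,z}}$, called an {\it $\ell$-weight}. These are the monomials
of the $q$-character, and they multiply under tensor products. More precisely,
by (\ref{coef}), $X_j(x)$ acts on $A\ot B$ as $X_j(x)\ot X_j(x)$ plus terms
that raise the weight in $A$ and lower it in $B$.

A simple module has a highest $\ell$-weight $\prod_a[j_a,z_a]$, which
determines it, and it is a subquotient of $\bigotimes_aW_{j_a}(z_a)$. We call
the $(j_a,z_a)$ its {\it parameters}. The parameters of an arbitrary module are
those of its composition factors. We have
\begin{equation}\label{duals}
W_j(z)^\vee\cong W_{j^*}(pz),\qquad W_j(z)^\dagger\cong W_j(1/\bar z),
\end{equation}
where $j\mapsto j^*$ is the opposition involution. The second formula is a
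normalization. A priori $W_j(z)^\dagger\cong W_j(\epsilon_j/\bar z)$, and then
$\lan X_j(x),X_l(x')\ran=\vartheta_{lj}(x\bar x'/\bar\epsilon_j)$. This kernel
is Hermitian and positive, so the $\epsilon_j$ all equal one positive number,
which a common rescaling turns into $1$.

\medskip\noindent{\bf(F4)} (\cite[\S\S4, 6]{FM}) The highest $\ell$-weight
$[j,z]$ of $W_j(z)$ is its only dominant one. The lowest is $[j^*,z/p]^{-1}$,
and the others involve only variables $[l,z']$ with $|z|<|z'|<|z|/p$. The
$\ell$-weights of a simple module arise from the highest one by dividing by
monomials $A_{j,z}$. Here $A_{j,z}$ is $[j,q_jz][j,z/q_j]$ times negative
powers of variables $[l,z']$ with $q_j|z|<|z'|<|z|/q_j$.

\medskip
Let $r(Y)\in(0,\infty]$ be the least modulus of a parameter of $Y$. By (F4),
all variables in the $\ell$-weights of $Y$ have modulus at least $r(Y)$. Let
$\Cin$ be the category of modules $Z$ whose parameters all satisfy $|z|<1$.
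Equivalently, all variables in the $\ell$-weights of $Z^\dagger$ have modulus
greater than $1$. Hence $\Cin$ is closed under tensor products, and also under
$Z\mapsto Z^\vee$. Finally, for $Y\neq0$, let $|Y|\in\Z_{\ge0}$ be the largest
value that the sum of the positive coroots of $\Gg_{I_0}$ takes on a weight of
$Y$.

\begin{lemma}\label{poles}
Let $Y\ne0$ be a finite-dimensional module.

{\rm(a)} The least modulus of a pole of the $R_j'(x)$ $(j\in I_0)$ is $r(Y)$.

{\rm(b)} Let $x_1$ be a pole of $R_j'(x)$ with $|x_1|=r(Y)$, and let $Y'$ be
the image of the leading coefficient at $x_1$. Then $|Y'|<|Y|$.
\end{lemma}

\proof
If $r(Y)=\infty$, then $Y$ is trivial and there are no poles. Otherwise let
$(j,z)$ be a parameter with $|z|=r(Y)$. By (F3), the eigenvalue of $X_j(x)$ on
the highest vector of the corresponding composition factor has a pole at $x=z$.

Now let $x_1$ be a pole of least modulus, say of $R_j'$, so that
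$|x_1|\le r(Y)$. Put $W'=W_j(x)^\vee\cong W_{j^*}(px)$, with highest vector
$w'$. For $x$ near $x_1$, let $E\subset Y\ot W'$ and $E'\subset W'\ot Y$ be the
sums of the generalized eigenspaces whose $\ell$-weights contain the variable
$[j^*,px]$. By (F4), these are exactly the $\ell$-weights whose $W'$-factor is
the highest one. So $E$ depends holomorphically on $x$, including at $x_1$. By
the triangularity in (F3), $E'=w'\ot Y$, and $E$ projects isomorphically onto
$Y\ot w'$.

The inverse of $R_j'(x)$ maps $E'$ to $E$. By (\ref{braid}), its composition
with this projection is $X_{j^*}(px)$, up to a power of $q$ on each weight
space. This operator is holomorphic at $x_1$ by the minimality of $|x_1|$. It
is invertible there, since its eigenvalues are products of values of the
$\vartheta^{\pm1}$ inside the unit disc. Hence $R_j'(x)|_E$ is holomorphic at
$x_1$, and the leading coefficient vanishes on $E$.

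Therefore the highest $\ell$-weight of any composition factor of the image $Y'$
is a dominant monomial $\gamma\gamma'$, where $\gamma$ belongs to $Y$ and
$\gamma'$ is an $\ell$-weight of $W'$ other than the highest. Unless $\gamma'$
is the lowest one, it has a negative exponent at a variable of modulus less
than $|x_1|$, which $\gamma$ cannot cancel. So $\gamma'=[j,x_1]^{-1}$, and
$\gamma$ contains $[j,x_1]$. This gives $|x_1|=r(Y)$. It also shows that every
highest weight of $Y'$ is a weight of $Y$ minus $\varpi_j$, which proves (b).
\qed

\section{Representations with Head}

From now on $k$ is a positive integer or $\infty$. Let $H=\ol V$ be a
representation of level $k$, and $F$ a finite-dimensional graded $U^+$-module.
A graded linear map $\phi:F\to H$ is called a {\it $U^+$-map} if
$$\lan\phi(a_im),v\ran=\lan\phi(m),f_iv\ran\qquad(m\in F,\ v\in V,\ i\in I).$$
Its image is called a {\it stable subspace}. It need not lie in $V$.

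\begin{lemma}\label{generate}
{\rm(a)} A stable subspace generates a unitary module inside $H$, whose closure
is a subrepresentation.

{\rm(b)} If a stable subspace of $H\ot H'$ lies in the algebraic tensor
product, then its components span stable subspaces of $H$ and of $H'$.
\end{lemma}

\proof
(a) Since $a_i$ is nilpotent on $F$, the space $\phi(F)$ lies in the closure of
finitely many summands of (\ref{strings}) and in finitely many weights. There
$f_i$ is bounded. By (\ref{boson}), $\phi(F)+\sum_if_i\phi(F)$ is stable again,
and iteration gives a unitary module. On each of its vectors the projections
onto the summands of (\ref{strings}) are polynomials in $f_i$ and $a_i$. So the
closure is a subrepresentation.

(b) Pair the given vectors with $f_i(v\ot v')=f_iv\ot v'+t_iv\ot f_iv'$.
\qed

\begin{definition}\rm
A representation $H$ {\it has a head} if it is generated by a stable subspace.
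For finite $k$, its {\it head of weight $\mu$} is the sum $H_\mu$ of the images
of all $U^+$-maps $N[\mu]\to H$, where $N$ runs over the finite-dimensional
unitary $U$-modules.
\end{definition}

Both $N\ot\ol{V(\mu)}$ and $\ol{V(\lam)}\ot M$ have a head. They are generated
by $N\ot u_\mu\cong N[\mu]$ and by $u_\lam\ot M$. On the latter $a_i$ acts as
$q_i^{\lam_i}a_i$, so after rescaling the weight spaces
\begin{equation}\label{shift}
u_\lam\ot M\cong M(\kappa)[\lam].
\end{equation}
If $H$ is generated by a stable subspace $F$, then an endomorphism $T$ is
determined by the form $\lan T\,\cdot\,,\cdot\ran$ on $F$. Hence
\begin{equation}\label{finite}
\dim\operatorname{End}(H)\le(\dim F)^2 .
\end{equation}

Let $\mathsf M(\mu)$ be the Verma module if $k$ is finite, and $V(\infty)$ if
$k=\infty$. The module $M\ot\mathsf M(\mu)$ is free over $U^-$ on
$M\ot u_\mu$, that is, it is induced from $M[\mu]$. So each $U^+$-map
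$\phi:M[\mu]\to H$ extends to a module map $\Phi:M\ot\mathsf M(\mu)\to H$.
For the same reason, each graded sesquilinear form on $M[\mu]$ extends uniquely
to an invariant form on $M\ot\mathsf M(\mu)$. At level $\infty$ we ignore
shifts of the grading.

Call a finite-dimensional graded $U^+$-module {\it square summable} if all its
matrix coefficients lie in $\ol{V(\infty)}$. This property passes to
subquotients.

\begin{lemma}\label{small}
Let $\mu$ be a dominant weight or $\infty$.

{\rm(a)} Every stable subspace of $\ol{V(\mu)}$ is square summable.

{\rm(b)} Every square summable $U$-module belongs to $\Cin$.

{\rm(c)} Every $U^+$-map $M[\lam]\to N\ot\ol{V(\mu)}$ comes from a $U$-linear
map $M\to N\ot Z$, where $Z\in\Cin$ and $Z[\lam]$ is a stable subspace of
$\ol{V(\mu)}$.
\end{lemma}

\proof
(a) For finite $\mu$, the vector $u_\mu\ot1\in V(\mu)\ot V(\infty)$ is killed
by all $a_i$, so $y\mapsto y(u_\mu\ot1)$ is an isometry. Taking the component
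along $1$ gives $\|yu_\mu\|\le\|y\|$. Hence, for any $\mu$, the coefficient
$c(v,\xi)$ is square summable when $\xi=\lan\,\cdot\,,u_\mu\ran$. The forms
$\xi\circ y^*$ $(y\in U^-)$ span the dual space, and
$c(v,\xi\circ a_i)=r_ic(v,\xi)$. A fixed power of $r_i$ kills all matrix
coefficients, so $r_i$ is bounded on them.

(b) Write $X_j(x)=\sum_nX_{j,n}x^n$. The numbers $\|X_{j,n}\|^2$ are the Taylor
coefficients of $\vartheta_{jj}$, so they are bounded. By the Cauchy--Schwarz
inequality, the norms of the operators $X_{j,n}^*$ on a square summable module
$Z$ form a square summable sequence. Thus no eigenvalue of $X_j(x)$ on
$Z^\dagger$ has a pole in the closed unit disc. As in Lemma \ref{poles}, this
gives $r(Z^\dagger)>1$.

(c) Let $N_1$ be the module with $N_1^\vee=N$. The components in $\ol{V(\mu)}$
span the image of a $U^+$-map from $(N_1\ot M)[\lam]$. Now apply (F1), (a)
and (b).
\qed

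Let $V_n$ be the $(n+1)$-dimensional unitary $U_q(\mathfrak{sl}_2)$-module. Let
$v_+$ be a highest weight vector of norm one. Then $v_-=f^{(n)}v_+$ has norm
one too.

\begin{lemma}\label{rankone}
Let $N,N'$ be finite-dimensional unitary $U_q(\mathfrak{sl}_2)$-modules and
$g:N\to N'\ot V_n$ a module map. Let $g_\pm:N\to N'$ be its components along
$v_\pm$. Then $\|g_+\|\le\|g_-\|$.
\end{lemma}

\proof
The matrix coefficients of unitary modules span the $*$-algebra of functions on
$SU_q(2)$. Its standard representation on $\ell^2$ \cite{VS,W} gives, for each
unitary $N$, a unitary operator $\mathsf u_N$ on $N\ot\ell^2$. These operators
commute with module maps, and $\mathsf u_{N'\ot V}=\mathsf u_{N'}\mathsf u_V$.
Moreover there are a unit vector $e\in\ell^2$ and a sign $\epsilon$ such that
$\mathsf u_{V_1}(v_\epsilon\ot e)$ is proportional to $v_{-\epsilon}\ot e$. As
$V_n\subset V_1^{\ot n}$, the same holds for $V_n$, with the same $\epsilon$.
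In the identity
$$\mathsf u_{V_n}(g\ot1)=\mathsf u_{N'}^{\,*}(g\ot1)\mathsf u_N$$
take the component along $v_{-\epsilon}\ot e$. This gives
$\|g_\epsilon\|\le\|g_{-\epsilon}\|$. The invariant vector
$v_+\ot v_--q\,v_-\ot v_+$ of $V_1\ot V_1$ shows that $\epsilon=+$.
\qed

\begin{proposition}\label{rigid}
Let $N,N'$ be finite-dimensional unitary $U$-modules and $Z\in\Cin$. Then
$$\Hom_U(N,N'\ot Z)=\Hom_U(N,N')\ot\Hom_U(\C,Z).$$
\end{proposition}

\proof
Let $g:N\to N'\ot Z$ be $U$-linear. Its components span a submodule of $Z$,
which we may take to be $Z$ itself. Thus $g_\xi=(1\ot\xi)g$ is non-zero for each
linear form $\xi\ne0$. We must show that $0$ is the only weight of $Z$.

Otherwise let $\nu\ne0$ be a dominant weight of $Z$ of maximal length. Let
$\nu'$ be in its Weyl group orbit, with $n=\nu_i'\ge0$. Then $e_iZ_{\nu'}=0$,
and $f_i^{(n)}:Z_{\nu'}\to Z_{s_i\nu'}$ is bijective. Suppose that linear forms
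$\xi,\xi'$ on these two spaces satisfy $\xi=\xi'\circ f_i^{(n)}$. Then they are
the two extreme coordinates of a map $Z\to V_n$ of
$U_{q_i}(\mathfrak{sl}_2)$-modules. By Lemma \ref{rankone},
$\|g_\xi\|\le\|g_{\xi'}\|$.

Apply this along a reduced expression of the translation by a strictly dominant
coroot lattice element $\theta$. At each step $n\ge0$, both for $\nu$ and for
every $\varpi_j$ (see \cite[\S4]{K2}). The product of the operators $f_i^{(n)}$
is an automorphism $\mathsf S$ of $Z_\nu$, and
$$\|g_\xi\|\le\|g_{\xi\circ\mathsf S^{-1}}\|.$$
On the highest vector of $W_j(1)$, the corresponding product acts by a number
of modulus one, because it preserves the invariant Hermitian form. On $W_j(z)$
this number is multiplied by $z^{-\lan\theta,\varpi_j\ran}$, and it is
multiplicative on tensor products of highest vectors. So each eigenvalue of
$\mathsf S$ has modulus $\prod_a|z_a|^{-\lan\theta,\varpi_{j_a}\ran}>1$, where
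the $(j_a,z_a)$ are the parameters of a composition factor of highest weight
$\nu$. Taking an eigenvector for $\xi$, we get $g_\xi=0$, a contradiction.
\qed

\begin{corollary}\label{irred}
Let $k$ be finite. The head of $N\ot\ol{V(\mu)}$ is $N\ot u_\mu$ in weight
$\mu$, and is zero in the other weights. The representations
$N\ot\ol{V(\mu)}$, with $N$ simple and unitary, are irreducible and pairwise
inequivalent.
\end{corollary}

\proof
Consider a $U^+$-map $N'[\mu']\to N\ot\ol{V(\mu)}$ with $N'$ unitary. By Lemma
\ref{small}(c) and Proposition \ref{rigid}, its components in $\ol{V(\mu)}$
have weight $\mu'$ and are killed by all $a_i$. So they are multiples of
$u_\mu$. The second assertion follows, since a morphism maps heads to heads and
is determined by its restriction to them.
\qed

\section{Structure of Representations with Head}

Suppose first that $H$ has level $\infty$. Let $\phi:M[\mu]\to H$ and
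$\phi':M'[\mu']\to H$ be $U^+$-maps, with extensions $\Phi$ and $\Phi'$. For
$y,y'\in V(\infty)$, let $\omega(y,y')\in M^\vee\ot M'^\dagger$ be the
sesquilinear form
$$(m,m')\mapsto\lan\Phi(m\ot y),\Phi'(m'\ot y')\ran .$$
Put $\omega_{\phi\phi'}=\omega(1,1)$. This is a weight vector, and we let
$$Y(\phi,\phi')=U\omega_{\phi\phi'}\subset M^\vee\ot M'^\dagger .$$
Since $f_i$ and $a_i$ are adjoint, we have
$\omega(f_iy,y')=f_i\,\omega(y,y')+t_i\,\omega(y,a_iy')$. With
$\Delta(y)=\sum y_{(1)}\ot y_{(2)}$, it follows that
\begin{equation}\label{wick}
\omega(y,y')=\sum y_{(1)}\,\omega(1,y_{(2)}^*y'),\qquad
\omega(y,1)=y\,\omega_{\phi\phi'} .
\end{equation}
The conjugate transpose $\omega\mapsto\omega^\sharp$ of forms satisfies
$(x\omega)^\sharp=S(x^*)\omega^\sharp$ for $x\in U$. Hence
\begin{equation}\label{mirror}
Y(\phi',\phi)=Y(\phi,\phi')^\sharp\cong Y(\phi,\phi')^{\dagger\vee}.
\end{equation}

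For a weight vector $\xi\in W_j(x)^\vee$, consider the formal power series
$$\phi_{x,\xi}:M\ot W_j(x)\to H,\qquad m\ot w\mapsto\Phi(m\ot c_x(w,\xi)).$$

\begin{lemma}\label{continue}
The series $\phi_{x,\xi}$ converges near $0$ and continues to a meromorphic
family of $U^+$-maps on the disc $|x|<1$. The order of its pole at any point is
at most that of $R_j'(x)$ for the module $Y(\phi,\phi)$. For every $\phi'$ we
have, up to a constant power of $q$,
\begin{equation}\label{newform}
\omega_{\phi_{x,\xi}\,\phi'}=R_j'(x)(\omega_{\phi\phi'}\ot\xi)
\in W_j(x)^\vee\ot Y(\phi,\phi').
\end{equation}
\end{lemma}

\proof
As a formal series, $\phi_{x,\xi}$ is a $U^+$-map by (\ref{coef}), and
(\ref{newform}) follows from (\ref{braid}) and (\ref{wick}). Both identities
will survive analytic continuation.

Put $Y=Y(\phi,\phi)$, and apply (\ref{wick}) with $\phi'=\phi$,
$y=c_x(w,\xi)$ and $y'=c_{x'}(w,\xi)$. By (\ref{coef}), the kernel
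$\lan\phi_{x,\xi}(m\ot w),\phi_{x',\xi}(m\ot w)\ran$ is a finite sum of products
of three factors:
\begin{itemize}
\item a matrix entry of some $c_x$ acting on $Y$;
\item a matrix entry of some $c_x$ acting on
$W_j(x')^\dagger\cong W_j(1/\bar x')$;
\item a coordinate of some $(c_{x'}\,\omega_{\phi\phi})^\sharp\in Y$.
\end{itemize}
By Lemma \ref{poles}(a), the second factor is holomorphic for $|x\bar x'|<1$.
Let $r<1$, and let $d(x)$ be a polynomial of least degree such that
$d(x)R_j'(x)$, for the module $Y$, is holomorphic on $|x|\le r$. Then
$d(x)\ol{d(x')}$ times the kernel is holomorphic in $(x,\bar x')$ on the closed
bidisc of radius $r$. Its coefficient of $x^n\bar x'^n$ is the squared norm of
the $n$-th coefficient of $d(x)\phi_{x,\xi}(m\ot w)$. By Cauchy's estimate,
this last series converges in $H$ for $|x|<r$.
\qed

\begin{proposition}\label{infinite}
Let $H$ have level $\infty$, and let $\phi:M[\mu]\to H$ be a non-zero $U^+$-map.

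{\rm(a)} The subrepresentation generated by $\phi$ contains the image of an
isometric $U^+$-map $\tilde\phi:N[\mu']\to H$, where $N$ is simple and unitary.

{\rm(b)} If $H=H'\ot\ol{V(\infty)}$ and $\phi$ takes its values in the algebraic
tensor product, then $\tilde\phi$ can be chosen with the same property.

{\rm(c)} The subrepresentation generated by $\phi$ is a finite direct sum of
representations $N\ot\ol{V(\infty)}$, with $N$ simple and unitary.
\end{proposition}

\proof
(a) We use induction on $|Y|$, where $Y=Y(\phi,\phi)$. If $|Y|=0$, then $Y$ is
trivial, so the positive semi-definite form $\omega_{\phi\phi}$ on $M$ is
$U$-invariant. Take for $N$ a simple summand of the quotient of $M$ by the
radical of this form.

Suppose that $|Y|>0$. By (\ref{duals}) and (\ref{mirror}), the set of moduli of
the parameters of $Y$ is invariant under $r\mapsto p/r$. Therefore
$$r(Y)\le\sqrt p<1 .$$
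By Lemma \ref{poles}(a), some $R_j'(x)$ has a pole at a point $x_1$ with
$|x_1|=r(Y)$. Let $s$ be its order. The subspace
$\omega_{\phi\phi}\ot W_j(x_1)^\vee$ generates $Y\ot W_j(x_1)^\vee$, so the
leading coefficient does not vanish on some $\omega_{\phi\phi}\ot\xi$. By Lemma
\ref{continue}, the limit
$$\phi'=\lim_{x\to x_1}(x-x_1)^s\phi_{x,\xi}$$
exists. It is a $U^+$-map from a shift of $M\ot W_j(x_1)$ into the
subrepresentation generated by $\phi$. By (\ref{newform}), the form
$\omega_{\phi'\phi}$ is non-zero and lies in the image of the leading
coefficient. Thus $\phi'\ne0$, and $|Y(\phi',\phi)|<|Y|$ by Lemma
\ref{poles}(b).

Put $Y_1=Y(\phi,\phi')$. By (\ref{mirror}), $|Y_1|=|Y(\phi',\phi)|$. Since
$\omega_{\phi\phi'}$ generates $Y_1$, formula (\ref{newform}) and Lemma
\ref{continue} bound the poles of the $R_l'$ for the module $Y_1$. There are none
in $|x|<|x_1|$, and the pole of $R_j'$ at $x_1$ has order at most $s$. The
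coefficient of $(x-x_1)^{-s}$ in $R_j'(x)(\omega_{\phi\phi'}\ot\xi)$ is a
non-zero multiple of $\omega_{\phi'\phi'}\ne0$, so the order is exactly $s$. Now
Lemma \ref{poles}, applied to $Y_1$, gives
$$|Y(\phi',\phi')|<|Y_1|<|Y| ,$$
and the induction hypothesis applies to $\phi'$.

(b) We check that the property passes from $\phi$ to $\phi'$. We have
$$\Phi(m\ot y)=\sum y_{(2)}\,\phi(S^{-1}(y_{(1)})m).$$
Hence, by (\ref{coef}) and Lemma \ref{generate}(b), $\phi_{x,\xi}(m\ot w)$ is a
sum of finitely many pure tensors, say $n$, whose factors are formal power
series in $x$. So all minors of size $n+1$ of its matrix in orthonormal bases
vanish. This persists under analytic continuation and in the limit defining
$\phi'$. Thus $\phi'(m\ot w)$ is a sum of at most $n$ pure tensors.

(c) By the uniqueness of invariant forms, $\tilde\phi$ extends to an isometry
from $N\ot V(\infty)$. Project $\phi$ to the orthogonal complement of the image
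and repeat. The process stops by (\ref{finite}).
\qed

To return to finite level, we need a criterion for the existence of a highest
weight vector.

\begin{lemma}\label{casimir}
Let $V\ne0$ be a unitary module of finite level $k$, generated by the image of
a $U^+$-map $Z[\mu]\to V$. If $Z(\kappa^{-1}p^{-1})$ is square summable, then
$\ol V$ contains some $\ol{V(\mu')}$.
\end{lemma}

\proof
Let the weight spaces be mutually orthogonal for $\Omega$, and for
$v,v'\in V_\zeta$ put
$$\Omega(v,v')=\sum_\beta q^{-2(\zeta+\rho,\beta)-(\beta,\beta)}
\sum_{b\in\mathbf B_\beta}\lan b^*v,b^*v'\ran .$$
This is a form of the inverse of the quantum Casimir operator \cite[6.1]{L}.

The series converges. Indeed, $v$ lies in the image of $Z\ot F$ for a
finite-dimensional $U^+$-submodule $F$ of $\mathsf M(\mu)$. Only finitely many
classes of $\beta$ modulo $\delta$ contribute. On them the power of $q$ is
comparable to $(\kappa p)^{-2n}$, where $n$ is the coefficient of $\alpha_0$ in
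$\beta$. The matrix coefficients of $Z\ot F$ are combinations of those of $Z$
multiplied on the right by fixed elements of $U^-$. These multiplications are
bounded, because each $r_i$ acts nilpotently on matrix coefficients. So
convergence follows from the hypothesis.

Next, we have
\begin{equation}\label{quasi}
\Omega(e_iv,v')=q_i^{2\zeta_i+4}\,\Omega(v,e_i^*v')
\qquad(v\in V_\zeta,\ v'\in V_{\zeta+\alpha_i}).
\end{equation}
To see this, lift $\zeta$ to an affine weight. Then
$q^{-(\zeta,\zeta+2\rho)}\Omega$ is the form of the operator
$C=\sum_bb\,\chi\,b^*$, where $\chi$ acts on the weight $\eta$ by
$q^{-(\eta,\eta+2\rho)}$. By (\ref{comm}), and since $a_i$ and $r_i$ are
adjoint to the two multiplications by $f_i$,
$$e_iC=\sum_bb\,e_i\chi\,b^*+Ce_i-\sum_bb\,t_i\chi t_ie_i\,b^* .$$
The two sums converge absolutely as forms, and they cancel because
$e_i\chi=t_i\chi t_ie_i$.

By (\ref{quasi}), the decomposition (\ref{strings}) is also orthogonal for
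$\Omega$. Moreover, let $v\in\ker a_i$ have weight $\zeta$, and let
$1\le n\le\zeta_i$. Then
$$\frac{\Omega(f_i^nv,f_i^nv)}{\|f_i^nv\|^2}
=q_i^{-2n(\zeta_i-n+1)}\,\frac{\Omega(v,v)}{\|v\|^2}
\ge q^{-2}\,\frac{\Omega(v,v)}{\|v\|^2}.$$
The form $\Omega$ is closable, since each $b^*$ has a densely defined adjoint.
Let $A$ be the self-adjoint operator of its closure, and let $\epsilon\ge1$ be
the bottom of the spectrum of $A$. Then $A$ commutes with the projections onto
the weight spaces and onto each $\ol{f_iV}$, and $A\ge q^{-2}\epsilon$ on
$\ol{f_iV}$. The spectral subspace for the interval $[\epsilon,q^{-2}\epsilon)$
is therefore non-zero, graded, and orthogonal to every $f_iV$. Any weight
vector in it generates some $\ol{V(\mu')}$.
\qed

\begin{theorem}\label{main}
Let $H$ be a representation with head, of finite level $k>0$. Then the heads
$H_\mu$ are finite-dimensional unitary $U$-modules, they vanish unless $\mu$ is
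dominant of level $k$, and
$$H\cong\bigoplus_\mu H_\mu\ot\ol{V(\mu)} .$$
In particular, $(N,\mu)\mapsto N\ot\ol{V(\mu)}$ is a bijection from the pairs
of a class of finite-dimensional simple unitary modules and a dominant weight of
level $k$ to the classes of irreducible representations of level $k$ that have
a non-zero stable subspace.
\end{theorem}

\proof
It is enough to show that $H\ne0$ contains one subrepresentation of the form
$N\ot\ol{V(\mu)}$. We can then pass to its orthogonal complement, the process
stops by (\ref{finite}), and Corollary \ref{irred} identifies the heads.

By (F1) there is a non-zero $U^+$-map $\phi:M[\mu_0]\to H$. Then
$m\mapsto\phi(m)\ot1$ is a $U^+$-map into $H\ot\ol{V(\infty)}$. Proposition
\ref{infinite}(b) and Lemma \ref{generate}(b) give a non-zero $U^+$-map
$$\tilde\phi:N[\mu_1]\to F\ot F',$$
where $N$ is simple and unitary, and $F\subset H$ and
$F'\subset\ol{V(\infty)}$ are the stable subspaces spanned by the components.
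Choose a simple quotient $L[\eta]$ of $F'$. By Lemma \ref{small}, $L$ is square
summable and $L\in\Cin$. For $\xi\in L^\vee$ put
$\psi(n\ot\xi)=(1\ot\xi)\tilde\phi(n)$, and let $\mu=\mu_1-\eta$. By
(\ref{boson}),
$$a_i\psi(n\ot\xi)=\psi(a_in\ot\xi)+q_i^{\mu_i}\psi(t_in\ot a_i\xi).$$
After rescaling the weight spaces as in (\ref{shift}), we obtain a non-zero
$U^+$-map
$$\psi:(N\ot Z)[\mu]\to H,\qquad Z=L^\vee(\kappa).$$

We claim that the form $\lan\psi(\cdot),\psi(\cdot)\ran$ is the product of the
inner product of $N$ and a form on $Z$. Apply Proposition \ref{infinite}(c) and
Lemma \ref{small}(c) to $\psi(\cdot)\ot1$. They show that our form is a sum of
pull-backs of product inner products under $U$-linear maps
$g:N\ot Z\to N'\ot Z'$, where $N'$ is simple and unitary and $Z'\in\Cin$. By
(\ref{adj}), such a $g$ is the same as a map $N\to N'\ot Z'\ot L(\kappa)$, and
$Z'\ot L(\kappa)\in\Cin$. By Proposition \ref{rigid}, either $g=0$, or
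$N'\cong N$ and $g=1\ot g'$. This proves the claim.

Extend the form on $Z$ to an invariant form on $Z\ot\mathsf M(\mu)$. By
uniqueness, its product with the inner product of $N$ is the pull-back of the
inner product of $H$ to $N\ot Z\ot\mathsf M(\mu)$. So it is positive
semi-definite. The quotient by its radical is a unitary module $V\ne0$, and
$N\ot\ol V$ is a subrepresentation of $H$.

Finally, for $b\in\mathbf B_\beta$ with reversal $\tilde b$, we have
$$S^{-1}(b^*)=\pm q^{(\rho,\beta)-(\beta,\beta)/2}\,\tilde b^{\,*}\,t_\beta^{-1}.$$
Since $L$ is square summable, so is $L^\vee(p^{-1})=Z(\kappa^{-1}p^{-1})$. By
Lemma \ref{casimir}, $\ol V$ contains some $\ol{V(\mu')}$. Hence $H$ contains
$N\ot\ol{V(\mu')}$.
\qed

Let $V(-\mu)$ be the integrable lowest weight module of lowest weight $-\mu$.

\begin{corollary}\label{ground}
Let $H$ be as in Theorem \ref{main}. The sum of all finite-dimensional
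subrepresentations of $H\ot\ol{V(-\mu)}$ is isomorphic to $H_\mu$.
\end{corollary}

\proof
The representation $\ol{V(\mu)}\ot\ol{V(-\mu)}$ contains an invariant vector,
the vacuum of \cite{DFJMN}. Its squared norm is
$\sum_\beta q^{2(\rho,\beta)}\dim V(\mu)_{\mu-\beta}<\infty$. This gives a copy
of $H_\mu$. Conversely, an embedding of a finite-dimensional $N$ is determined
by its component along $u_{-\mu}$. This component is a $U^+$-map $N[\mu]\to H$,
so it takes its values in $H_\mu$.
\qed

\section{Highest Weight Modules and Kirillov--Reshetikhin Modules}

Let $\lam$ be a dominant weight of finite level $k>0$, and let $M$ be a
finite-dimensional simple unitary module with parameters $(j_a,z_a)$. Define
$M^{[k]}$ to be the simple module with the parameters
$$(j_a,\kappa z_a)\quad\text{for }|\kappa z_a|\ge1,\qquad\text{and}\qquad
(j_a,1/\ol{\kappa z_a})\quad\text{for }|\kappa z_a|>1 .$$
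In words, we multiply the parameters by $\kappa$, discard those inside the unit
circle, and reflect the rest in it.

\begin{theorem}\label{derivative}
The module $M^{[k]}$ is unitary, and there are integers $n_\mu\ge0$, not all
zero, such that
$$\ol{V(\lam)}\ot M\cong\bigoplus_\mu
\bigl(M^{[k]}\ot\ol{V(\mu)}\bigr)^{\oplus n_\mu}.$$
\end{theorem}

\proof
Let $N\ot\ol{V(\mu)}$ be an irreducible summand given by Theorem \ref{main}.
The projection of $u_\lam\ot M$ to it is non-zero. By (\ref{shift}) and Lemma
\ref{small}(c), we get an embedding $M(\kappa)\to N\ot Z$ with $Z\in\Cin$. By
(\ref{adj}) we also get a surjection $M(\kappa)\ot Z^\vee\to N$. Apply
$\dagger$ and put $M_1=M(\kappa)^\dagger$. Then $M_1$ is a composition factor
of $N\ot Z^\dagger$, and $N$ is one of $M_1\ot Z^{\vee\dagger}$.

For a monomial $\gamma$, let $\gamma^\circ$ be its part in the variables of
modulus at most $1$. This is trivial for all $\ell$-weights of $Z^\dagger$ and
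$Z^{\vee\dagger}$. Let $\gamma_1$ and $\gamma_N$ be the highest $\ell$-weights
of $M_1$ and $N$. By (F4), both $\gamma_N^\circ/\gamma_1^\circ$ and its inverse
are products of monomials $A_{j,z}^\circ$. A product of such monomials, not all
trivial, has a positive exponent at each of its variables of least modulus, and
so differs from $1$. Hence $\gamma_N^\circ=\gamma_1^\circ$. This determines the
parameters of $N$ in the closed unit disc. The others follow from
$N\cong N^\dagger$, and we obtain $N\cong M^{[k]}$.
\qed

Let $W^{(i)}_s$ be the Kirillov--Reshetikhin module with the parameters
$$(i,q_i^{s-1}),\ (i,q_i^{s-3}),\ \dots,\ (i,q_i^{1-s}),$$
and let $W_0^{(i)}=\C$. Put $c_i=d_0/d_i$, so that $\kappa=q_i^{c_ik}$.

\begin{theorem}\label{KR}
Suppose that $W_s^{(i)}$ is unitary, and put $m=c_ik$. If $s\le m$, then
$\ol{V(\lam)}\ot W_s^{(i)}$ is a finite direct sum of highest weight
representations. If $s\ge m$, then
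$$\ol{V(\lam)}\ot W_s^{(i)}\cong\bigoplus_\mu
\bigl(W_{s-m}^{(i)}\ot\ol{V(\mu)}\bigr)^{\oplus n_\mu},$$
where
\begin{equation}\label{bound}
n_\mu\le\dim\Bigl(W_m^{(i)}\Big/\sum_{j\in I}e_j^{\,\mu_j+1}W_m^{(i)}
\Bigr)_{\mu-\lam}.
\end{equation}
\end{theorem}

\proof
Everything except (\ref{bound}) is a case of Theorem \ref{derivative}. Put
$M=W_s^{(i)}$, $N=W_{s-m}^{(i)}$ and $Z_0=W_m^{(i)}(q_i^s)$. The parameters of
$M(\kappa)$ are those of $Z_0$ together with those of $N$, and the former have
the smaller moduli. So $M(\kappa)$ is a quotient of $Z_0\ot N$, by the
cyclicity theorem for ordered products of fundamental modules \cite{Ch,K2}.

By (F4), every variable in the $\ell$-weights of $Z_0^\vee$ has modulus at most
$q_i^{s-m+1}$, while those of $N$ have modulus at least $q_i^{s-m-1}$. A
Kirillov--Reshetikhin module has a unique dominant $\ell$-weight \cite{He}.
Hence so does $Z_0^\vee\ot N$. This product is therefore simple, and isomorphic
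to $N\ot Z_0^\vee$.

By Lemma \ref{small}(c), the $n_\mu$ projections onto $N\ot\ol{V(\mu)}$ give
linearly independent maps $M(\kappa)\to N\ot Z$, for one $Z\in\Cin$ with
$Z[\lam]\subset\ol{V(\mu)}$. By (\ref{adj}) and Proposition \ref{rigid},
\begin{align*}
n_\mu&\le\dim\Hom_U(Z_0\ot N,N\ot Z)\\
&=\dim\Hom_U(N,N\ot Z_0^\vee\ot Z)=\dim\Hom_U(Z_0,Z).
\end{align*}
A $U^+$-map $Z_0[\lam]\to\ol{V(\mu)}$ is determined by its component along
$u_\mu$. This component is a linear form on $(Z_0)_{\mu-\lam}$. It vanishes on
the image of each $e_j^{\,\mu_j+1}$, because $f_j^{\,\mu_j+1}u_\mu=0$.
\qed

\begin{corollary}\label{perfect}
Let $\Gg$ be of type $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$ or $D_n^{(1)}$, and
let $i\in I_0$. Let $b$ be the element of the perfect crystal $B^{i,c_ik}$ with
$\varepsilon(b)=\lam$, and put $\lam'=\varphi(b)$. For all $q\in(0,1)$ outside
a finite set, which depends only on $\Gg,i,k$, we have
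$$\ol{V(\lam)}\ot W_s^{(i)}\cong W_{s-c_ik}^{(i)}\ot\ol{V(\lam')}
\qquad\text{for all }s\ge c_ik .$$
\end{corollary}

\proof
Over $\mathbb Q(q)$, the module $W_s^{(i)}$ has a polarization and a crystal
pseudobase \cite{OS}. So its invariant form is positive for small $q$. The form
does not degenerate on $(0,1)$, because the dimension of the simple module does
not depend on $q$ \cite{He}. Thus $W_s^{(i)}$ is unitary for all $0<q<1$.

Over $\mathbb Q(q)$, the image of $e_j^{\,\mu_j+1}$ contains a lift of every
crystal element $b'$ with $\varphi_j(b')>\mu_j$. Hence, apart from finitely many
$q$, the right side of (\ref{bound}) is at most the number of
$b'\in B^{i,c_ik}$ of weight $\mu-\lam$ with $\varphi_j(b')\le\mu_j$ for all
$j$. For this weight, these conditions say that $\varepsilon_j(b')\le\lam_j$.
The crystal is perfect of level $k$ \cite{FOS}, so they force $b'=b$ and
$\mu=\lam'$. Since the $n_\mu$ are not all zero, the result follows.
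\qed

We end with the untwisted families listed in \cite{KK}, all of which have
$i=1$. Write $\lam=\sum_j\lam_j\Lam_j$, and let $l\ge k$. In (a)--(d) the weight
$\lam'$ is the one that occurs in (\ref{KKiso}).

\medskip\noindent
(a) $\Gg=A_n^{(1)}$ $(n\ge1)$:
$$\ol{V(\lam)}\ot W_l^{(1)}\cong W_{l-k}^{(1)}\ot\ol{V(\lam')},\qquad
\lam'=\lam_n\Lam_0+\lam_0\Lam_1+\dots+\lam_{n-1}\Lam_n .$$
The weight spaces of $W_k^{(1)}$ are one-dimensional, so the right side of
(\ref{bound}) does not depend on $q$. Thus the formula holds for every
$0<q<1$. For $n=k=1$ it is a unitary form of Nakayashiki's intertwiner.

\medskip\noindent
(b) $\Gg=B_n^{(1)}$ $(n\ge3)$: the module $W_l^{(1)}$ is replaced by
$W_{l-k}^{(1)}$, and $\lam'$ is obtained by exchanging $\lam_0$ and $\lam_1$.

\medskip\noindent
(c) $\Gg=C_n^{(1)}$ $(n\ge2)$: the module $W_{2l}^{(1)}$ is replaced by
$W_{2l-2k}^{(1)}$, and $\lam'=\lam$. The corollary also covers the modules
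$W_{2l+1}^{(1)}$, whose crystals are not perfect.

\medskip\noindent
(d) $\Gg=D_n^{(1)}$ $(n\ge4)$: the module $W_l^{(1)}$ is replaced by
$W_{l-k}^{(1)}$, and $\lam'$ is obtained by exchanging $\lam_0$ with $\lam_1$
and $\lam_{n-1}$ with $\lam_n$.

\medskip\noindent
(e) In the exceptional types, Theorem \ref{KR} applies whenever $W_s^{(i)}$ has
a polarization, for example at the nodes treated in \cite{NS}.

\end{document}
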